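\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Uniform Sobolev estimates and quadratic curvature decay]{Uniform Sobolev estimates for non-trapping metrics with quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a non-trapping manifold with convex ends and quadratic curvature decay, the ordinary Sobolev inequality implies the uniform Sobolev estimate of Kenig, Ruiz and Sogge. This removes from a theorem of Guillarmou and Hassell the assumption that the metric is asymptotically conic. We determine the exact range of the corresponding $L^p\to L^q$ resolvent estimates, for this class and for the asymptotically conic class, and show that the hypotheses at infinity are sharp.
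\end{abstract}

\maketitle

\section{Introduction}

The manifolds studied here satisfy two inequalities at infinity, but need not approach any model there. Let $(M,g)$ be smooth, complete and connected, of dimension $n\geq3$. We say that $M$ has \emph{convex ends} if, outside a relatively compact open set, it is isometric to $[r_0,\infty)_r\times\Sigma$, with $r_0>0$, $\Sigma$ closed and
\begin{equation}\label{convex}
g=dr^2+h_r,\qquad \pl_rh_r\geq \frac{2a}{r}\,h_r\quad\text{for some }a>0.
\end{equation}
The inequality says that $\nabla^2r\geq ar^{-1}(g-dr^2)$. We say that $M$ has \emph{quadratic curvature decay} if
\begin{equation}\label{curv}
|\Rm|\leq Cr^{-2}.
\end{equation}
Nothing is assumed about derivatives of the curvature. Finally, $M$ is \emph{non-trapping} if each geodesic tends to infinity in both time directions. The \emph{asymptotically conic} manifolds are the special case $h_r=r^2k_{1/r}$, where $k_x$ is a family of metrics on $\Sigma$ smooth up to $x=0$.

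Let $\Delta\geq0$ be the Laplacian, and put $q_c=\frac{2(n+1)}{n-1}$ and $2^*=\frac{2n}{n-2}$. Kenig, Ruiz and Sogge \cite{KRS} proved that on $\rr^n$
\begin{equation}\label{usob}
\|u\|_{L^{2n/(n-2)}}\leq C\|(\Delta-\alpha)u\|_{L^{2n/(n+2)}},\qquad u\in C_c^\infty,\ \alpha\in\cc .
\end{equation}
This comes from one member of the family of resolvent estimates
\begin{equation}\label{res}
\|(\Delta-\alpha)^{-1}\|_{L^p\to L^q}\leq C|\alpha|^{\frac n2(\frac1p-\frac1q)-1},\qquad \alpha\in\cc\setminus[0,\infty),
\end{equation}
which hold on $\rr^n$ when $\frac2{n+1}\leq\frac1p-\frac1q\leq\frac2n$ and $\min(p',q)>\frac{2n}{n-1}$ \cite{KRS,Gu}. Guillarmou and Hassell \cite[Theorem 1.1, Remark 1.2]{GH} proved \eqref{usob}, and \eqref{res} for $q=p'\in[q_c,2^*]$, on non-trapping asymptotically conic manifolds.

On any complete manifold, \eqref{res} with $q=p'=2^*$ and $\alpha\uparrow0$ implies the Sobolev inequality
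\begin{equation}\label{sob}
\|u\|_{L^{2^*}}\leq C\|\nabla u\|_{L^2},\qquad u\in C_c^\infty(M).
\end{equation}
Our main theorem says that this necessary condition is sufficient in the class above.

\begin{theorem}\label{main}
Let $(M,g)$ be non-trapping, with convex ends and quadratic curvature decay, and assume \eqref{sob}. Then \eqref{usob} holds. More generally, \eqref{res} holds whenever
\begin{equation}\label{range}
\min(p',q)>q_c,\qquad \frac1p-\frac1q\leq\frac2n .
\end{equation}
Without the non-trapping assumption, both estimates hold in each half-plane $\Re\alpha\leq A$, with a constant depending on $A$.
\end{theorem}

The range \eqref{range} is exact. We also find the exact range for the class treated in \cite{GH}.

\begin{theorem}\label{exponents}
Let $n\geq3$ and $1\leq p,q\leq\infty$.
\begin{enumerate}
\item Estimate \eqref{res} holds on every non-trapping $n$-manifold satisfying \eqref{convex}, \eqref{curv} and \eqref{sob} if and only if \eqref{range} holds.
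\item It holds on every non-trapping asymptotically conic $n$-manifold if and only if $\min(p',q)\geq q_c$ and $\frac1p-\frac1q\leq\frac2n$. These conditions are already necessary for compactly supported perturbations of $\rr^n$.
\end{enumerate}
\end{theorem}

A first consequence of Theorem \ref{main} is that no rate of convergence to a cone is needed, and not even convergence.

\begin{coro}\label{norate}
Let $(M,g_0)$ be asymptotically conic. There is $\eta>0$ such that \eqref{usob}, and \eqref{res} in the range \eqref{range}, hold for every smooth non-trapping metric $g$ on $M$ with
\[\limsup_{r\to\infty}\ \sum_{k\leq2}r^k|\nabla_{g_0}^k(g-g_0)|_{g_0}<\eta .\]
\end{coro}

A second consequence is a curvature criterion with a sharp constant.

\begin{theorem}\label{quarter}
Let $M$ be complete and simply connected, of dimension $n\geq3$, and satisfy \eqref{sob}. Suppose that along each unit speed geodesic from some fixed point, the sectional curvatures $K$ at time $t>0$ satisfy
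\begin{equation}\label{kappa}
-Ct^{-2}\leq K\leq \kappa t^{-2}.
\end{equation}
If $\kappa\leq1/4$, then \eqref{usob} holds, and \eqref{res} holds in the range \eqref{range}. For each $\kappa>1/4$ there is a non-trapping metric on $\rr^n$ satisfying \eqref{sob} and \eqref{kappa} for which \eqref{usob} fails.
\end{theorem}

\begin{remark}
Cartan--Hadamard manifolds satisfy \eqref{sob} \cite{HS}. Hence \eqref{usob} holds on every Cartan--Hadamard manifold with quadratic curvature decay. Their volume growth can be any power $r^N$ with $N\geq n$.
\end{remark}

\begin{remark}\label{hyp}
Theorem \ref{main} becomes false if \eqref{curv} is weakened to $|\Rm|\leq C\Phi(r)r^{-2}$, for any increasing $\Phi\to\infty$. It also becomes false if \eqref{convex} is weakened to $\pl_rh_r>0$. See Section \ref{sec:hyp}. The example excluding $q=q_c$ in Theorem \ref{exponents}(1) has no scale-invariant bound on $\nabla\Rm$. We do not decide whether bounds on derivatives of the curvature restore that endpoint.
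\end{remark}

\subsection{Plan of the proof and earlier work}

The proof in \cite{GH} describes the spectral measure as a Legendre distribution on a compactification of $M\times M$. No such description is available here, and we construct no global parametrix. Section \ref{sec:away} reduces matters to $\alpha$ near the spectrum. Section \ref{sec:local} gives an $L^q$ estimate on a single dyadic annulus, and Section \ref{sec:weighted} gives weighted $L^2$ estimates at all frequencies. An outgoing wave has the same flux through every large annulus, so these two ingredients alone cannot be summed. However, convexity makes its tangential derivatives decay. In Section \ref{sec:global} we convert this into decay in $L^\infty$, and hence in $L^q$ for $q>q_c$. The counterexamples, in Section \ref{sec:examples}, are built from lenses which focus a point source exactly.

The endpoint inhomogeneous Strichartz estimate implies \eqref{usob}; see \cite[Remark 8.8]{HZ}, where this is attributed to Duyckaerts and Guillarmou. Global Strichartz estimates are known for asymptotically conic metrics \cite{HZ}, for long range perturbations of them \cite{BM}, and for $C^2$ asymptotically Euclidean metrics \cite{Ta,MMT}. In these works the metric converges to a cone at a rate summable over dyadic annuli. Estimates off the line $q=p'$ are proved for inverse-square potentials in \cite{MZZ}, where conjugate points are identified as the obstacle on cones. The sufficiency in Theorem \ref{exponents}(2) is a quick consequence of \cite{GH}; the new part there is the necessity.

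For compact manifolds of bounded curvature, spectral cluster and resolvent estimates are due to Chen and Smith \cite{CS} and to Smith \cite{Sm}; see also \cite{Cu}. We need a uniform local version and prove it directly. That proof combines the Tomas--Stein splitting with energy flow bounds in the spirit of Koch, Smith and Tataru \cite{KST}, and uses their reduction to an evolution equation. Section \ref{sec:weighted} adapts classical tools: Agmon--H\"ormander norms, the multipliers of Morawetz and of Ikebe and Sait\=o, a Carleman estimate, and Burq's defect measure argument \cite{Bu}. Radiation estimates on manifolds with convex ends, locally uniform in the energy, were obtained by Ito and Skibsted \cite{IS}.

\section{Estimates away from the spectrum}\label{sec:away}

Through Section \ref{sec:global} we assume \eqref{convex}, \eqref{curv} and \eqref{sob}. We write $d=n-1$. We may take $a\leq1$ and $r_0=1$, and we extend $r$ smoothly to $M$, with $\frac12\leq r\leq1$ off the ends.

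Replacing $(g,r,\alpha)$ by $(\la^2g,\la r,\la^{-2}\alpha)$ preserves the hypotheses and \eqref{res}, with the same constants. \emph{We always work with such a rescaled metric, and constants are independent of $\la$.} The ends now begin at $r=\la$, and $r\geq\la/2$ everywhere.

For $q\geq2$ set $\|f\|_{\mc Y_q}=\|f\|_{L^{q'}}+\|f\|_{L^2}$ and
\[K_q(\alpha)=\sup\Big\{\Big|\int_M f_2\,(\Delta-\alpha)^{-1}f_1\Big| :\ \|f_1\|_{\mc Y_q},\|f_2\|_{\mc Y_q}\leq1\Big\}.\]
This bilinear form is symmetric, since $\Delta$ is real and self-adjoint.

\begin{lemma}\label{reduction}
Let $1\leq|\alpha|\leq2$, $\alpha\notin[0,\infty)$. Suppose $\frac1p-\frac1q\leq\frac2n$ and $q_1:=\min(p',q)\geq q_c$. Then $q_1\leq2^*$ and $\|(\Delta-\alpha)^{-1}\|_{L^p\to L^q}\lesssim1+K_{q_1}(\alpha)$.
\end{lemma}

\begin{proof}
We have $1-2/q_1\leq 1/p-1/q\leq2/n$, so $q_1\leq2^*$. Also $p>1$ and $q<\infty$, because $2/n+1/q_c<1$. By Varopoulos \cite{Va}, \eqref{sob} implies that $\Delta^{-1}$ maps $L^{p_1}$ to $L^{p_2}$ if $1<p_1<p_2<\infty$ and $1/p_1-1/p_2=2/n$. The operator $G=(\Delta+1)^{-1}$ is dominated by $\Delta^{-1}$ and is a contraction on each $L^{p_1}$. So it is bounded for $0\leq1/p_1-1/p_2\leq2/n$. In particular it maps $L^p$ and $L^{q'}$ to $\mc Y_{q_1}$. Now use
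\[(\Delta-\alpha)^{-1}=G+(\alpha+1)G^2+(\alpha+1)^2G(\Delta-\alpha)^{-1}G.\qedhere\]
\end{proof}

Since $K_q(\alpha)\leq \operatorname{dist}(\alpha,[0,\infty))^{-1}$, this proves \eqref{res} when $|\Im\alpha|\geq\Re\alpha$. For the other $\alpha$ we rescale with $\la^2=\Re\alpha$ and, if necessary, take complex conjugates. Estimate \eqref{usob} follows from \eqref{res}, by continuity when $\alpha\geq0$. Thus Theorem \ref{main} reduces to the following statement.

\begin{prop}\label{goal}
Let $q_c<q\leq2^*$. If $M$ is non-trapping, $K_q(1+i\eps)$ is bounded uniformly in $0<\eps\leq1$ and $\la>0$. In general this holds for $\la$ in any bounded set.
\end{prop}

We shall use the following coordinates. Inequality \eqref{sob} implies that balls of radius $t$ have volume at least $ct^n$ \cite[Theorem 3.1.5]{SC}. With \eqref{curv}, this bounds the injectivity radius at $z$ below by $cr(z)$ \cite{CGT}. The same then holds for the $C^s$ harmonic radius, for each $s\in(1,2)$ \cite{An}. So each $z$ is the origin of a chart $\{|x|<cr(z)\}$ in which
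\begin{equation}\label{charts}
\|g^{ij}(T\,\cdot)-\delta^{ij}\|_{C^s(B_2)}\lesssim T/r(z),\qquad 0<T<cr(z)/2 .
\end{equation}
Here $B_T$ is the coordinate ball of radius $T$. Moreover the Riccati equation and \eqref{curv} give $\nabla^2r\leq Cr^{-1}g$ on the ends.

\section{Local estimates near the spectrum}\label{sec:local}

\subsection{A model evolution}
Fix $1<s<2$ and let $q_s=2+\frac{2(s+2)}{sd}$, which tends to $q_c$ as $s\to2$. Let $\Lambda\geq1$, and let $H(t,x,\xi)$ be smooth and real on $\rr\times\rr^{2d}$. Assume that $\pl_\xi^2H\geq\frac12$ for $|\xi|\leq\frac12$. Assume also that each $\xi$-derivative $H'$ of $H$, of any order including zero, satisfies
\begin{equation}\label{H}
|H'|\lesssim1,\quad |\pl_xH'|\lesssim\Lambda^{-1},\quad [\pl_xH']_{C^{s-1}_x}+|\pl_x^\mu H'|\lesssim\Lambda^{-s}\quad(|\mu|\geq2).
\end{equation}
Let $U(t,t')$ be the unitary propagator of $D_t+H^w$, where $w$ denotes Weyl quantization. Fix a real $\beta\in C_c^\infty(\{|\xi|<\frac14\})$ equal to $1$ for $|\xi|\leq\frac18$.

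\begin{lemma}\label{model}
There is $c>0$ such that for $q>q_s$ and each interval $I\ni t_0$ with $|I|\leq c\Lambda$,
\[\|\beta(D_x)U(t,t_0)f\|_{L^q(I\times\rr^d)}\lesssim\|f\|_{L^2}.\]
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2}=1$ and $u=\beta(D)U(t,t_0)f$. For small $\theta>0$ put $T_\theta=\Lambda\theta^{(2-s)/s}$. Since $u$ is bounded, it suffices to show, for some $C_0$, that
\begin{equation}\label{weak}
|\{|u|>C_0\theta^{d/2}\}|\lesssim\theta^{-d-2}\Lambda/T_\theta=\theta^{-dq_s/2}.
\end{equation}
If $\theta^2T_\theta\leq1$ this follows from Chebyshev's inequality, so assume $\theta^2T_\theta\geq1$.

Let $H_\theta$ be the convolution of $H$ in $x$ with an even mollifier of width $1/\theta$, and let $U_\theta$ be its propagator. Note that $(\Lambda\theta)^{-s}T_\theta=(\theta^2T_\theta)^{1-s}\leq1$. Hence $H-H_\theta$ and all its derivatives are $O(1/T_\theta)$, and
\begin{equation}\label{Htheta}
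\|H^w-H_\theta^w\|_{L^2\to L^2}\lesssim 1/T_\theta,\qquad |\pl_x^\mu H'_\theta|\lesssim\theta^{|\mu|}/T_\theta\quad(|\mu|\geq2).
\end{equation}
We claim the kernel bound
\begin{equation}\label{kernel}
\|\beta(D)U_\theta(t,t')\beta(D)\|_{L^1\to L^\infty}\lesssim\theta^d,\qquad \theta^{-2}\leq|t-t'|\leq\min(T_\theta,c\Lambda).
\end{equation}

Assume this for now. Let $J\subset I$ be an interval of length at most $T_\theta$, and let $E$ be the part of the set in \eqref{weak} lying over $J$. Suppose $|F|\leq1_E$ and $t_1\in J$. Expanding the square, and using unitarity when $|t-t'|\leq\theta^{-2}$ and \eqref{kernel} otherwise, we find
\[\Big\|\int U_\theta(t_1,t)\beta(D)F(t)\,dt\Big\|_{L^2}^2\lesssim\theta^{-2}|E|+\theta^d|E|^2 .\]
Duality, Duhamel's formula and \eqref{Htheta} give $\int_E|u|\lesssim\theta^{-1}|E|^{1/2}+\theta^{d/2}|E|$. For large $C_0$ it follows that $|E|\lesssim\theta^{-d-2}$. Summing over $O(\Lambda/T_\theta)$ intervals proves \eqref{weak}.

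To prove \eqref{kernel} we may take $t'=0$ and $t=\tau>0$. A partition of unity in $\xi$ at scale $\theta$ gives $\beta(D)\delta_{x'}=\theta^{d/2}\sum_\nu\varphi_\nu$, where $\nu\in\theta\mathbb Z^d$, $|\nu|\leq\frac13$, and $\hat\varphi_\nu$ is supported within $O(\theta)$ of $\nu$. Let $(x_\nu(t),\xi_\nu(t))$ be the Hamilton trajectory of $H_\theta$ from $(x',\nu)$. For small $c$ it stays in $|\xi|\leq\frac12$. We use the same letters for the symbols
\[Z'=\frac{x-x_\nu(t)}{\theta\tau},\qquad Z''=\frac{\xi-\xi_\nu(t)}{\theta},\qquad Z=(Z',Z''),\]
and for their quantizations. Let $S_\theta$ be the class of symbols with $|\pl_x^\mu\pl_\xi^{\mu'}b|\lesssim\theta^{|\mu|-|\mu'|}$. Their quantizations are bounded on $L^2$, by the Calder\'on--Vaillancourt theorem. Since $\theta^2\tau\geq1$, this class of operators is preserved by commutation with the $Z_j$.

The Weyl symbols of $\tau(\pl_tZ+i[H_\theta^w,Z])$ are
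\[\theta^{-1}\big(\pl_\xi H_\theta(x,\xi)-\pl_\xi H_\theta(x_\nu,\xi_\nu)\big),\qquad -\tau\theta^{-1}\big(\pl_xH_\theta(x,\xi)-\pl_xH_\theta(x_\nu,\xi_\nu)\big).\]
Each has the form $b_0+\sum b_jZ_j$ with $b_j\in S_\theta$. Indeed, $\pl_\xi^2H_\theta$ and $\tau\pl_x\pl_\xi H_\theta$ lie in $S_\theta$, so Taylor's formula handles everything except
\[\sigma(x)=\tau\theta^{-1}\big(\pl_xH_\theta(x,\xi_\nu)-\pl_xH_\theta(x_\nu,\xi_\nu)\big).\]
By \eqref{H} and \eqref{Htheta}, $|\sigma|\lesssim(\tau/T_\theta)^s|Z'|^{s-1}$ and $|\pl^\mu\sigma|\lesssim\theta^{|\mu|}$ for $\mu\neq0$. So we can write $\sigma=\sigma\langle Z'\rangle^{-2}+(\sigma\langle Z'\rangle^{-2}Z')\cdot Z'$, with coefficients in $S_\theta$.

Gronwall's inequality, applied to all products $Z^\mu$ of at most a given number of components of $Z$, now gives $\|Z^\mu U_\theta(t,0)\varphi_\nu\|_{L^2}\lesssim1$ for $0\leq t\leq\tau$. By Sobolev embedding at scale $1/\theta$,
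\begin{equation}\label{packet}
|U_\theta(\tau,0)\varphi_\nu(x)|\lesssim\theta^{d/2}\big\langle (x-x_\nu(\tau))/(\theta\tau)\big\rangle^{-2d}.
\end{equation}
It remains to separate the trajectories. Put $y=(x_\nu-x_{\nu'})/(\theta\tau)$, $v=(\xi_\nu-\xi_{\nu'})/\theta$ and $m=|v(0)|\geq1$. In the time variable $t/\tau\in[0,1]$,
\[\dot y=Qv+O(c|y|),\qquad \dot v=O(c|v|+|y|^{s-1}),\qquad y(0)=0,\]
with $\frac12\leq Q\leq C$. Hence $|y|+|v|\lesssim m$, and then $v=v(0)+O(cm+m^{s-1})$. Taking the scalar product with $v(0)$ gives $|y(1)|\geq m/2-C(cm+m^{s-1})\geq m/4-C'$, since $c$ is small and $s<2$. So each ball of radius $\theta\tau$ contains $x_\nu(\tau)$ for only $O(1)$ values of $\nu$. Summing \eqref{packet} proves \eqref{kernel}.
\end{proof}

\subsection{The Helmholtz equation}
Fix $q_c<q\leq2^*$, and choose $s<2$ with $q_s<q$.

\begin{prop}\label{local}
Let $T\geq1$ and $P=g^{ij}D_iD_j-1$, with $\|g^{ij}(T\,\cdot)-\delta^{ij}\|_{C^s(B_2)}$ sufficiently small. If $u\in H^2(B_{2T})$ and $Pu=F_1+F_2$, then
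\[\|u\|_{L^q(B_T)}\lesssim\mc N:=T^{-1/2}\|u\|_{L^2(B_{2T})}+T^{1/2}\|F_1\|_{L^2(B_{2T})}+\|F_2\|_{\mc Y_q(B_{2T})}.\]
\end{prop}

\begin{proof}
Interior regularity gives $\|u\|_{H^2(B_{3T/2})}\lesssim T^{1/2}\mc N$. So an error which is $O(T^{-1})$ from $H^2$ to $L^2$ can be included in $F_1$. We may therefore cut $u$ off to $B_{3T/2}$, make $g^{ij}=\delta^{ij}$ outside $B_{2T}$, and mollify $g^{ij}$ at scale $1$. Take $\Lambda=4T/c$, with $c$ from Lemma \ref{model}. If the norm in the hypothesis is small enough, $g^{ij}$ obeys the bounds \eqref{H} in all variables, with constants independent of $c$.

Write $1=\beta_0+\sum_k\beta_k$ on $\rr^n$, where $\beta_0$ vanishes near the unit sphere and each of the finitely many other $\beta_k$ is supported in a ball of radius $\frac18$ centred on it. The commutators $[P,\beta_k(D)]$ are errors of the above kind. Ellipticity gives $\|\beta_0(D)u\|_{L^q}\lesssim\|\beta_0(D)u\|_{H^2}\lesssim\mc N$.

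For $k\geq1$, rotate so that the centre of the ball is $(1,0)$, in variables $(\tau,\xi)$ dual to $(t,x)$. For $|\xi|\leq\frac34$ the symbol of $P$ has a simple root $\tau=-H$, with $H$ close to $-\sqrt{1-|\xi|^2}$. After a cutoff in $\xi$, Lemma \ref{model} applies to $H$. We have $(\tau+H)\beta_k=m_k\cdot\operatorname{symbol}(P)$, where $m_k$ has bounded derivatives and compact support in $(\tau,\xi)$. Its quantization is thus bounded on all Lebesgue spaces. The function $v=\beta_k(D)u=\beta(D_x)v$ therefore satisfies
\[(D_t+H^w)v=G_1+\beta(D_x)G_2,\qquad T^{1/2}\|G_1\|_{L^2}+\|G_2\|_{L^{q'}}\lesssim\mc N .\]
Choose $t_0\in[-2T,-T]$ with $\|v(t_0)\|_{L^2}\lesssim\mc N$ and apply Duhamel's formula on $[t_0,T]$. Lemma \ref{model} bounds the contributions of $v(t_0)$ and of $G_1\in L^1_tL^2_x$. For $G_2$, compose Lemma \ref{model} with its adjoint and use the Christ--Kiselev lemma \cite{CK}, which applies because $q'<q$.
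\end{proof}

\begin{coro}\label{localM}
Let $T\geq1$ and $0<\eps\leq2/T$. Let $\Omega'$ be the $T/4$-neighbourhood of $\Omega\subset M$, and assume that $T=1$ or that $r\geq T/2$ on $\Omega$. If $(\Delta-1-i\eps)u=F_1+F_2$ on $\Omega'$, then
\[\|u\|_{L^q(\Omega)}\lesssim T^{-1/2}\|u\|_{H^1(\Omega')}+T^{1/2}\|F_1\|_{L^2(\Omega')}+\|F_2\|_{\mc Y_q(\Omega')}.\]
\end{coro}

\begin{proof}
For bounded $T$ this follows from \eqref{sob}. Otherwise cover $\Omega$ by coordinate balls \eqref{charts} of radius $c'T$, with $c'$ small, whose doubles have bounded overlap. In each one, $\Delta-1-i\eps-P$ is a first order operator with coefficients $O(1/T)$. Apply Proposition \ref{local} and sum, using $\ell^{q'}\subset\ell^2\subset\ell^q$.
\end{proof}

\section{Weighted $L^2$ estimates}\label{sec:weighted}

Let $\ell=\max(1,\la)$ and $R_j=2^j\ell$. Let $A_0=\{r\leq2\ell\}$ and $A_j=\{R_j<r\leq2R_j\}$ for $j\geq1$. With $e(u)=|u|^2+|\nabla u|^2$, put
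\[\|u\|_{X_j}^2=R_j^{-1}\int_{A_j}e(u),\qquad\|u\|_X=\sup_j\|u\|_{X_j},\qquad\|f\|_{X'}=\sum_jR_j^{1/2}\|f\|_{L^2(A_j)}.\]
We write $\mc R=(\Delta-1-i\eps)^{-1}$, with $0<\eps\leq1$. For $u=\mc Rf$, the real and imaginary parts of $\langle f,u\rangle$ give
\begin{equation}\label{absorb}
\eps\int e(u)\leq3|\langle f,u\rangle|\leq3\|f\|_{X'}\|u\|_X .
\end{equation}

\subsection{A multiplier inequality}
The usual multiplier identities involve three derivatives of $r$, and \eqref{curv} controls only two. We therefore begin by smoothing $r$. Set $\omega=(\ell/r)^{1/4}$.

\begin{lemma}\label{smooth}
On $\{r>2\ell\}$ there are smooth functions $\rho$ and $m_0$ such that $|\rho-r|\leq\omega r/10$ and
\begin{gather*}
|\nabla\rho-\nabla r|+r|\nabla^2\rho(\nabla\rho,\cdot)|+r|\dv\nabla\rho-m_0|+r|\nabla m_0|\lesssim\omega,\\
a\rho^{-1}(g-dr^2)-C\omega r^{-1}g\leq\nabla^2\rho\leq Cr^{-1}g .
\end{gather*}
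\end{lemma}

\begin{proof}
Cover the region, with bounded overlap, by charts \eqref{charts} with $s=3/2$ and centres $z_i$. Take a subordinate partition of unity with $|\nabla^k\psi_i|\lesssim r^{-k}$ for $k\leq2$. Let $[\,\cdot\,]_i$ denote componentwise convolution, in the $i$th chart, with a non-negative even mollifier of width $c\,\omega(z_i)^2r(z_i)$. Define $\rho=\sum\psi_i[r]_i$ and $m_0=\sum\psi_i[\dv\nabla r]_i$.

Since $|\nabla^2r|\lesssim1/r$, we have $[r]_i-r=O(c^2\omega^4r)$ and $\nabla([r]_i-r)=O(\omega^2)$. Over the width of the mollifier, $g_{ij}$ and $dr$ vary by $O(\omega^2)$ and the Christoffel symbols vary by $O(\omega/r)$. Hence $\nabla^2\rho=\sum\psi_i[\nabla^2r]_i+O(\omega/r)$. The assertions about $\nabla^2\rho$ and its trace follow by averaging the corresponding facts about $\nabla^2r$, including $\nabla^2r(\nabla r,\cdot)=0$. Finally $|\nabla m_0|\lesssim\omega^{-2}r^{-2}\leq\omega/r$, because $\ell\geq1$.
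\end{proof}

Write $v_\rho=\nabla\rho\cdot\nabla v$, and let $\nabla^\perp v$ be the part of $\nabla v$ orthogonal to $\nabla r$. Thus $|v_\rho|^2+|\nabla^\perp v|^2=(1+O(\omega))|\nabla v|^2$. For a function $b(\rho)\geq0$ set
\[V=b\nabla\rho,\qquad m=b'+bm_0,\qquad\mc Av=2bv_\rho+mv,\qquad B=b/\rho+|b'|+\rho|b''|.\]
By Lemma \ref{smooth} and $1/r\leq\omega$, we have $|\dv V-m|+|\nabla m|\lesssim B\omega$. Suppose that $v\in H^2$ has compact support, and that $v$ or $b$ vanishes off $\{\rho>3\ell\}$. Integration by parts gives
\[2\Re\langle\Delta v,bv_\rho\rangle=\int2b'|v_\rho|^2+2b\nabla^2\rho(\nabla v,\nabla\bar v)-\dv V\,|\nabla v|^2 .\]
Add $\Re\langle\Delta v,mv\rangle=\int m|\nabla v|^2+\Re(\bar v\nabla m\cdot\nabla v)$ and $-\Re\langle v,\mc Av\rangle=\int(\dv V-m)|v|^2$. We obtain
\begin{equation}\label{I}
\Re\langle(\Delta-1)v,\mc Av\rangle\geq\int2b'|v_\rho|^2+\frac{2ab}\rho|\nabla^\perp v|^2-CB\omega\,e(v).
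\end{equation}
For a real function $k(\rho)$, under the same support condition, we also have
\begin{equation}\label{II}
\langle(\Delta-1)v,kv\rangle=\int k\big(|\nabla v|^2-|v|^2\big)+k'v_\rho\bar v .
\end{equation}
For the bounded weights used in the next lemma, a cutoff argument extends both formulas to $v$ in the domain of $\Delta$.

\subsection{Estimates on the ends}

\begin{lemma}\label{ends}
Let $u=\mc Rf$ with $\|f\|_{X'}<\infty$. For every integer $N\geq1$,
\begin{equation}\label{E1}
\|u\|_{X_j}^2\leq C_N\big(\|f\|_{X'}\|u\|_X+2^{-Nj}\|u\|_X^2\big).
\end{equation}
If $f$ is supported in $\{r\leq4R_k\}$ and $j\geq k$, then with $a_0=\min(a,\frac18)$,
\begin{equation}\label{E2}
R_j^{-1}\|\nabla^\perp u\|_{L^2(A_j)}^2\lesssim2^{-a_0(j-k)}\big(\|u\|_X+\|f\|_{X'}\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $j\geq3$. Take $b=\chi(\rho/\ell)\big(\rho/(\rho+R_j)\big)^\mu$, where $\mu>0$ and $\chi$ increases from $0$ to $1$ on $[3,4]$. Then $b'\gtrsim1/R_j$ on $A_j$, and
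\[\int B\omega\,e(u)\lesssim\mc E:=\sum_i\min(1,2^{\mu(i-j)})2^{-i/4}\|u\|_{X_i}^2 .\]
Also $0\leq b'\leq\mu b/\rho$ for $\rho\geq4\ell$. The remaining region, where $\omega\approx1$, contributes $O(\mc E)$ below.

First let $\mu=N+1$. Subtract from \eqref{I} the real part of \eqref{II} with weight $ab'/\mu$. The right side is then at least $c\int b'e(u)-C\mc E$. Since $(\Delta-1)u=f+i\eps u$, the left side is $O(\|f\|_{X'}\|u\|_X)$ by \eqref{absorb}. So $\|u\|_{X_j}^2\lesssim\|f\|_{X'}\|u\|_X+\mc E$. Starting from $\|u\|_{X_i}\leq\|u\|_X$, each substitution into $\mc E$ gains a factor $2^{-j/4}$ in the coefficient of $\|u\|_X^2$. After $4N$ steps we have \eqref{E1}.

Next let $\mu=a_0$, so that $\mc E\lesssim2^{-a_0j}\|u\|_X^2$. Subtract from \eqref{I} the real part of \eqref{II} with weight $b'$, and twice its imaginary part with weight $b$. This gives
\[\int b'|u_\rho-iu|^2+\Big(\frac{2ab}\rho-b'\Big)|\nabla^\perp u|^2\leq\Re\big\langle f+i\eps u,\,2b(u_\rho-iu)+bm_0u\big\rangle+C\mc E .\]
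The term containing $f$ is $O(2^{a_0(k-j)}\|f\|_{X'}\|u\|_X)$. The term containing $\eps$ is
\[2\eps\int b\big(\Im(\bar uu_\rho)-|u|^2\big)\leq\eps\int b\big(|u_\rho|^2-|u|^2\big)\leq|\langle f,bu\rangle|+C\eps\int(b\omega+b')e(u),\]
where the last step uses the real part of \eqref{II} with weight $b$. As $b\omega+b'\lesssim2^{-a_0j}$, \eqref{absorb} completes the proof of \eqref{E2}.
\end{proof}

\begin{lemma}\label{carleman}
Suppose $\la\leq\la_0$. There are $C$ and $C_1$, depending on $\la_0$, with the following property. For each $\tau\geq C_1$ there is an increasing function $\phi(\rho)$ such that $e^\phi$ grows polynomially, $b:=\phi'\geq\frac12\tau\rho^{-a/8}$ for $\rho\leq\tau$, and
\[\|(b/\rho)^{1/2}e^\phi w\|_{L^2}\leq C\|e^\phi(\Delta-1)w\|_{L^2}\]
for all $w\in H^2$ with compact support in $\{\rho>C_1\}$.
\end{lemma}

\begin{proof}
Take $b=\tau\rho^{-a/8}(1+\rho/L)^{a/8-1}$, and put $\mu=-\rho b'/b\in(0,1)$. We have $\mu\leq a/4$ for $\rho\leq aL/8$. Choose $L\geq\tau$ so large that $b^2\leq a/4$ for $\rho\geq aL/8$. In both regions
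\begin{equation}\label{pos}
a+(a-2\mu)b^2\geq\tfrac a2(1+b^2).
\end{equation}
Note that $B\lesssim b/\rho$, and that $\rho b$ is increasing, bounded, and large on $\rho>C_1$ if $C_1$ is large.

Let $v=e^\phi w$ and $S=\Delta-1-b^2|\nabla\rho|^2$. Then $G:=e^\phi(\Delta-1)w=Sv+\mc Av+O(b/\rho)v$. Pair this with $\mc Av-kv$, where $k=ab/\rho$. By Lemma \ref{smooth},
\[-\Re\langle b^2|\nabla\rho|^2v,\mc Av\rangle=\int\big(2b^2b'+O(b^2B\omega)\big)|v|^2.\]
Together with \eqref{I} and \eqref{II}, this bounds $\Re\langle Sv,\mc Av-kv\rangle$ below by
\[\int\frac b\rho\Big(a|\nabla^\perp v|^2+\big(a+(a-2\mu)b^2\big)|v|^2-3|v_\rho|^2-C\omega\big(e(v)+b^2|v|^2\big)\Big).\]
On the other hand, Cauchy--Schwarz bounds it above by
\[C\|G\|^2-\tfrac12\|\mc Av\|^2+C\|bv/\rho\|^2\leq C\|G\|^2-\|bv_\rho\|^2+C\|bv/\rho\|^2 .\]
Now $(b/\rho)^2\leq\omega(1+b^2)b/\rho$. For large $C_1$, $\omega$ is small and $b^2\geq4b/\rho$. So \eqref{pos} absorbs all the error terms.
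\end{proof}

\subsection{High and low frequencies}

\begin{prop}\label{lap}
If $M$ is non-trapping, or if $\la$ stays bounded, then $\|\mc Rf\|_X\lesssim\|f\|_{X'}$ uniformly in $\la$ and $\eps$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of $(\la,\eps,f)$ such that $u=\mc Rf$ has $\|u\|_X=1$ and $\|f\|_{X'}\to0$. All limits below are along this sequence, and we may assume that $\la$ converges in $[0,\infty]$. By \eqref{E1},
\begin{equation}\label{rapid}
\limsup\|u\|_{X_j}^2\leq C_N2^{-Nj}\quad\text{for all }j,N,
\end{equation}
and the supremum defining $\|u\|_X$ is attained at a bounded index. By \eqref{absorb}, $\eps\ell\leq\eps\int e(u)\to0$. So $F=(\Delta-1)u$ satisfies $\ell^{1/2}\|F\|_{L^2(A_j)}\to0$ for each $j$. By Caccioppoli's inequality, we reach a contradiction if we show
\begin{equation}\label{vanish}
\ell^{-1/2}\|u\|_{L^2(A_j)}\to0\quad\text{for each }j.
\end{equation}

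\emph{High frequencies.} Suppose $\la\to\infty$, and put $h=1/\la$. For the original, unscaled metric, $\tilde u=\la^{d/2}u$ is bounded in $L^2_{\rm loc}$ and $(h^2\Delta-1)\tilde u=o(h)$ in $L^2_{\rm loc}$. A subsequence has a semiclassical defect measure, carried by $S^*M$ and invariant under the geodesic flow \cite[Chapter 5]{Zw}. By ellipticity at large momenta, its projection to $M$ is the limit of $|\tilde u|^2$. By \eqref{rapid} it is finite. No geodesic is recurrent, so Poincar\'e's recurrence theorem shows that it is zero. This gives \eqref{vanish}.

\emph{Bounded frequencies.} Apply Lemma \ref{carleman} to $u$, cut off in $C_1<\rho<2C_1$ and in $T<\rho<2T$. Pass to the limit along the sequence, and then let $T\to\infty$ using \eqref{rapid}. For every $T'$ we get
\[\limsup\|(b/\rho)^{1/2}e^\phi u\|_{L^2(3C_1\leq\rho\leq T')}\leq Ce^{\phi(2C_1)},\]
with $C$ independent of $\tau$. Letting $\tau\to\infty$ shows that $\|u\|_{L^2(3C_1\leq\rho\leq T')}\to0$. If $\la$ has a positive limit, a subsequence converges in $L^2_{\rm loc}(M)$ to a solution of the Helmholtz equation which vanishes near infinity. It is zero by unique continuation, which holds for elliptic equations with Lipschitz leading coefficients \cite[Theorem 17.2.6]{Ho}. This gives \eqref{vanish}.

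\emph{Low frequencies.} Finally let $\la\to0$, so that $\ell=1$. We must propagate the smallness just obtained towards $r=0$. Let $r(z)\leq10C_1$ and $t=c'r(z)$, with $c'$ small. For each $\delta>0$ there is $C_\delta$ such that
\[\|u\|_{L^2(B(z,4t))}\leq\delta\|u\|_{L^2(B(z,8t))}+C_\delta\big(\|u\|_{L^2(B(z,t))}+\|F\|_{L^2(B(z,8t))}\big).\]
Indeed, after rescaling to $t=1$ the metrics \eqref{charts} are precompact in $C^1$, and a failure of the inequality would contradict unique continuation for a limit. Sum the squares over a maximal $t$-separated subset of a level set $\{r=r_1\}$. We see that if the $L^2$ norm of $u$ tends to zero on $|r-r_1|\leq c'r_1$, it does so on $|r-r_1|\leq3c'r_1$. After finitely many steps, $\|u\|_{L^2(\eta\leq r\leq T')}\to0$ for any fixed $\eta\in(0,1)$.

The volume density increases with $r$, so integration along radial lines gives
\[\|u\|_{L^2(\la\leq r\leq\eta)}\leq\|u\|_{L^2(\eta\leq r\leq2\eta)}+\eta\|\nabla u\|_{L^2(r\leq2\eta)}\leq o(1)+\eta .\]
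The set $\{r\leq\la\}$ has volume $O(\la^n)$, so \eqref{sob} and H\"older's inequality give $\|u\|_{L^2(r\leq\la)}=O(\la)$. As $\eta$ is arbitrary, \eqref{vanish} follows.
\end{proof}

\section{Global estimates near the spectrum}\label{sec:global}

Fix $q_c<q\leq2^*$, and assume that $M$ is non-trapping or that $\la$ is bounded. Let $\tilde A_j$ be the union of $A_j$ and its neighbours.

\begin{lemma}\label{offdiag}
There is $c>0$ such that if $f$ is supported in $A_k$, $j\geq k$ and $\eps R_j\leq1$, then
\[\|\mc Rf\|_{L^q(A_j)}\lesssim2^{-c(j-k)}\|f\|_{\mc Y_q}.\]
\end{lemma}

\begin{proof}
Let $\|f\|_{\mc Y_q}=1$ and $u=\mc Rf$. By Proposition \ref{lap} and Corollary \ref{localM} with $T=R_k$, the operator $\mc R$ is bounded from $X'$ to $L^q(A_k)$. Transposing, and using Caccioppoli's inequality for the gradient, we get $\|u\|_X\lesssim1$. Corollary \ref{localM} with $F_2=f$ then gives $\|u\|_{L^q(A_j)}\lesssim1$. So we may assume that $j-k$ is large.

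Fix $q_0\in(q_c,q)$. Since $u$ solves the homogeneous equation near $\tilde A_j$, the same corollary gives
\begin{equation}\label{q0}
\|u\|_{L^{q_0}(\tilde A_j)}\lesssim1 .
\end{equation}
Put $\delta=2^{-a_0(j-k)/2}$ and $R=R_j\geq\delta^{-2}$. It is enough to bound $|u|$ on $A_j$ by a positive power of $\delta$. Let $\chi(r)$ increase from $0$ to $1$ on $[2R_k,4R_k]$. Then $\chi u=\mc R[\Delta,\chi]u$ and $\|[\Delta,\chi]u\|_{X'}\lesssim1$. By \eqref{E2},
\[\|\nabla^\perp u\|_{L^2(\tilde A_j)}\lesssim\delta R^{1/2}.\]

Work in the chart \eqref{charts} centred at $z\in A_j$, and let $T=\delta R\geq\delta^{-1}$. Choose a constant unit vector $\mathbf e$ with $dr(\mathbf e)=0$ at $z$. On $B_{3T}$ we have $dr(\mathbf e)=O(\delta)$, so $\|\pl_{\mathbf e}u\|_{L^2(B_{3T})}\lesssim\delta R^{1/2}$. Interior regularity gives $\|u\|_{H^2(B_{3T})}\lesssim R^{1/2}$. For $0\leq t\leq\delta^{-1/4}$ let $w=u(\cdot+t\mathbf e)-u$. The derivatives of $g^{ij}$, and the coefficients of $\Delta-1-i\eps-P$, are $O(1/R)$. Therefore
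\[\|w\|_{L^2(B_{2T})}\lesssim\delta^{3/4}R^{1/2},\qquad\|Pw\|_{L^2(B_{2T})}\lesssim\delta^{-1/4}R^{-1/2}.\]
Proposition \ref{local} gives $\|w\|_{L^{q_0}(B_1)}\lesssim\delta^{1/4}$. There are about $\delta^{-1/4}$ disjoint balls $B_1+t\mathbf e$ with $t$ in this range. By \eqref{q0}, the $L^{q_0}$ norm of $u$ is $O(\delta^{1/(4q_0)})$ on one of them, and hence on $B_1$. Local elliptic estimates now give $|u(z)|\lesssim\delta^{1/(4q_0)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{goal} and Theorem \ref{main}]
Write $K=K_q(1+i\eps)\leq1/\eps$, and let $f_1,f_2$ lie in the unit ball of $\mc Y_q$. Let $\Omega$ be the union of the $A_j$ with $\eps R_j>1$. By \eqref{absorb}, $\eps\|\mc Rf_1\|_{H^1}^2\leq3K$. Corollary \ref{localM} with $T=1/\eps$ therefore gives $\|\mc Rf_1\|_{L^q(\Omega)}\lesssim1+K^{1/2}$. This bounds $\int f_2\mc Rf_1$ when $f_2$ is supported in $\Omega$, and by symmetry when $f_1$ is. If both vanish on $\Omega$, Lemma \ref{offdiag} and symmetry give
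\[\Big|\int f_2\mc Rf_1\Big|\lesssim\sum_{j,k}2^{-c|j-k|}\|f_1\|_{\mc Y_q(A_k)}\|f_2\|_{\mc Y_q(A_j)}\lesssim1,\]
because both sequences of norms are bounded in $\ell^2$. Thus $K\lesssim1+K^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{norate}]
The metric $g$ satisfies \eqref{curv}. It satisfies \eqref{sob} because $g_0$ does \cite[Section 2.1]{GH} and the two are uniformly equivalent. We check that $g$ has convex ends. For large $R$, unit speed geodesics of $g$ in $\{r\geq R\}$ satisfy $r\ddot r=1-\dot r^2+O(\eta)$. Those leaving $\Sigma_R=\{r=R\}$ along the outer normal thus have $\dot r=1+O(\eta)$ for all time, and make an angle $O(\eta^{1/2})$ with $\pl_r$. The radial curvatures of $g_0$ are $O(r^{-3})$, so the Jacobi operator along these geodesics is $O(\eta^{1/2}r^{-2})$. By the Riccati equation, the shape operator of the parallel hypersurface at distance $t$ is $(1+O(\eta^{1/2}))/(R+t)$. The normal exponential map $[0,\infty)\times\Sigma_R\to\{r\geq R\}$ is therefore a proper local diffeomorphism, one-to-one over $\Sigma_R$. So it is a diffeomorphism, and \eqref{convex} holds with $R+t\approx r$ in place of $r$.
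\end{proof}

\begin{proof}[Proof of Theorem \ref{quarter} for $\kappa\leq1/4$]
The function $1/(2t)$ solves $y'+y^2+1/(4t^2)=0$. By Riccati comparison, geodesics from the base point have no conjugate points, and the shape operators of the spheres are at least $1/(2t)$. The exponential map is then a covering, hence a diffeomorphism. So the distance $r$ from the base point satisfies \eqref{convex} with $a=1/2$, and \eqref{curv} holds. Since $\nabla^2r^2\geq g$, the metric is non-trapping.
\end{proof}

\section{Counterexamples}\label{sec:examples}

In Theorem \ref{exponents}, sufficiency follows from Theorem \ref{main} in case (1), and from Lemma \ref{reduction} and \cite[Remark 1.2]{GH} in case (2). The condition $1/p-1/q\leq2/n$ is necessary on $\rr^n$, by scaling. By duality, it remains to exclude $q\leq q_c$ in (1) and $q<q_c$ in (2).

\subsection{Lenses}
Write $z=(t,x)\in\rr\times\rr^d$. Given a smooth function $w(t)>0$ on an interval, put $b=w'/w$ and
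\[S=t+\frac{b|x|^2}{1+\sqrt{1+b^2|x|^2}},\qquad\mathsf n=\frac{dt+b\,x\cdot dx}{\sqrt{1+b^2|x|^2}},\qquad\Gamma=dS^2-\mathsf n^2 .\]
Taylor expansion in $x$ gives
\begin{equation}\label{Gamma}
\Gamma=(w''/w)\,|x|^2dt^2+O(|x|^3).
\end{equation}
Where $w$ is affine we have $dS=\mathsf n$ and $\Gamma=0$. Indeed, $S$ is then either $t$ or, up to sign and a constant, the distance from a point of the axis. The vector field $W=\pl_t+b\,x\cdot\pl_x$ spans the kernel of $|dz|^2-\mathsf n^2$. So for the metric $|dz|^2+\Gamma$, near the axis, $\nabla S=W/dS(W)$ and $|\nabla S|=1$. Hence \emph{the curves $x=w(t)y$, with $y$ constant, are geodesics, and $S$ is arclength along them.}

Take $L>1$, $0<\gamma\leq1$, and $w>0$ on $(1,L)$, with $w=t-1$ near $1$ and $w=\gamma(L-t)$ near $L$. Extend the coefficients of $\Gamma$ to $t\geq1$ by $\Gamma(Lz)=\Gamma(z)$, and by zero to $t\leq1$. Let $\eta>0$ be small. Choose $\chi\in C_c^\infty(\{|y|<1\})$ equal to $1$ near $0$, with $0\leq\chi\leq1$ and $|y||\nabla\chi|+|y|^2|\nabla^2\chi|\leq\eta$; a slowly varying function of $\log|y|$ will do. Define
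\[g_1=|dz|^2+\chi\Big(\frac{x}{\eta t}\Big)\Gamma\quad\text{with }\gamma=1,\qquad g_2=|dz|^2+\chi\Big(\frac x\eta\Big)\Gamma\quad\text{with }\gamma=1/L .\]
Both are uniformly equivalent to the Euclidean metric, so they satisfy \eqref{sob}. Both are Euclidean near the points $z_k=(L^k,0)$. There is $y_0>0$ such that a geodesic leaving $z_0$ with slope $dx/dt=y$, $|y|<y_0$, stays where the cutoff equals $1$. It passes through every $z_k$, after length $L^k-1$, with slope $(-\gamma)^ky$.

\begin{lemma}\label{fail}
Let $1\leq p\leq\infty$. Take the metric $g_1$ and $q<\infty$, or the metric $g_2$ and $q\leq q_c$. Then there is no $C$ such that
\begin{equation}\label{test}
\|u\|_{L^q}\leq C|\alpha|^{\frac n2(\frac1p-\frac1q)-1}\|(\Delta-\alpha)u\|_{L^p}\qquad\text{for all }u\in C_c^\infty,\ \alpha\notin[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Fix integers $J<N$. Put $\sigma=L^{-J}$ and $\alpha=(\la+i\sigma)^2$, and let $\la\to\infty$. Over $\frac12<t<L^N+1$, the unit covectors of the above geodesics form a contractible Lagrangian submanifold, invariant under the flow. Solving the transport equations on it to all orders \cite{Du} gives a Lagrangian distribution $v$, with bounded support in $x$, such that $(\Delta-\alpha)v=O(\la^{-\infty})$. Near $z_k$, modulo $O(\la^{-\infty})$ and a constant factor of modulus one,
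\[v(z)=\int_{S^d}e^{i\la\vartheta\cdot(z-z_k)}\phi_k(z,\vartheta;\la)\,d\vartheta ,\]
with a classical amplitude of order zero. Denote its principal part at $z=z_k$ by $\phi_k(\vartheta)$. We choose $\phi_0\geq0$ non-zero, independent of $J,N$, and supported in the slopes $|y|<y_0$. By the first transport equation, $\phi_k|d\vartheta|^{1/2}$ is $e^{-\sigma(L^k-1)}$ times the push-forward of $\phi_0|d\vartheta|^{1/2}$ under $y\mapsto(-\gamma)^ky$.

Up to the unimodular factor, $v(z_k+\cdot/\la)$ converges locally uniformly, with its derivatives, to $v_k(z)=\int e^{i\vartheta\cdot z}\phi_k(\vartheta)\,d\vartheta$. For $k\leq J$, the function $\phi_k\geq0$ is supported in a cap of radius $O(\gamma^k)$ and has integral $\gtrsim\gamma^{kd/2}$. So $|v_k|\gtrsim\gamma^{kd/2}$ on $\{|x|\leq c\gamma^{-k},\ |t|\leq c\gamma^{-2k}\}$, and in both cases of the lemma
\[\|v_k\|_{L^q}\gtrsim\gamma^{k(\frac d2-\frac{d+2}q)}\geq1,\]
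with a constant independent of $k,J,N$.

Let $\chi_+$ be smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. Put $u=\chi_+(\la(t-1))\chi_+(\la(L^N-t))v$. The foci $z_1,\dots,z_J$ give $\liminf\la^{n/q}\|u\|_{L^q}\gtrsim J^{1/q}$. Up to $O(\la^{-\infty})$, $(\Delta-\alpha)u$ is supported in two slabs of width $1/\la$, at $z_0$ and $z_N$. There $v$ and $\la^{-1}\nabla v$ decrease rapidly in $\la x$, by non-stationary phase. Rescaling and passing to the limit, we get
\[\limsup\la^{n/p-2}\|(\Delta-\alpha)u\|_{L^p}\leq C'+(C')^Ne^{-\sigma L^N},\]
with $C'$ independent of $J,N$. So \eqref{test} would give $J^{1/q}\lesssim1$ on letting $N\to\infty$, which is false for large $J$.
\end{proof}

\subsection{The range of exponents}

\begin{proof}[Proof of Theorem \ref{exponents}(1)]
By Lemma \ref{fail}, it suffices to show that $g_2$ satisfies the hypotheses of Theorem \ref{main}. It is Euclidean outside the tube $\{t\geq1,\ |x|\leq\eta\}$. By \eqref{Gamma}, $|\pl^k(g_2-|dz|^2)|\lesssim\eta^{2-k}t^{-2}$ for $k\leq2$. In particular $|\Rm|\lesssim t^{-2}$.

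Let $o$ be the point $t=0$, $x=(-1,0,\dots,0)$. Suppose that a geodesic from $o$ first meets the tube at $t=t_1$. There $dx_1/dt=(1+O(\eta))/t_1$. Afterwards $|d^2x/dt^2|\lesssim\eta t^{-2}$, so $dx_1/dt\geq1/(2t_1)$ for all later times. The geodesic thus leaves the tube for good by $t=(1+4\eta)t_1$, and the integral of $|\Rm|$ along it is $O(\eta/t_1)$. By the Riccati equation, the shape operator of the sphere of radius $r$ about $o$ is $(1+O(\eta))/r$ for all $r$. As in the proof of Theorem \ref{quarter}, $\exp_o$ is a diffeomorphism, and $g_2$ is non-trapping and satisfies \eqref{convex} and \eqref{curv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponents}(2)]
We use a single collimating lens. Take $w>0$ on $(1,\infty)$, equal to $t-1$ near $1$ and constant for $t\geq2$, and set $g=|dz|^2+\chi(x/\eta)\Gamma$. This metric is Euclidean outside a compact set. It is $C^1$-close to the Euclidean metric, so $|z|^2$ is uniformly convex along geodesics and $g$ is non-trapping.

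Let $\alpha=(\la+i/\la)^2$, and construct $v$ on $\frac12<t<5$ as in Lemma \ref{fail}. For $t>2$ the rays are parallel to the axis. So $v$ is $\la^{-d/2}e^{i\la t}$ times a classical amplitude with non-zero principal part, up to a unimodular constant. For $t\geq3$ let
\[\tilde v(t)=\exp\big(i(t-3)\sqrt{\alpha-|D_x|^2}\big)\beta(D_x/\la)v(3),\]
where $\beta$ is as in Section \ref{sec:local} and the root has positive imaginary part. This solves $(\Delta-\alpha)\tilde v=0$ and decreases rapidly as $|z|\to\infty$. On $3\leq t\leq4$ it has a WKB expansion with the same phase and initial data as $v$. Hence $\tilde v-v=O(\la^{-\infty})$ there, in every Schwartz seminorm.

Glue $v$ to $\tilde v$ on this slab and multiply by $\chi_+(\la(t-1))$. We obtain a Schwartz function $u$ with $\|(\Delta-\alpha)u\|_{L^p}\lesssim\la^{2-n/p}$. Since $\sqrt{\alpha-|\xi|^2}=\la+O(\langle\xi\rangle^2/\la)$, we have $|u|\gtrsim\la^{-d/2}$ on a tube of fixed radius and length $c\la$. Thus \eqref{res} forces $\la^{1/q-d/2}\lesssim\la^{-n/q}$, that is, $q\geq q_c$.
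\end{proof}

\subsection{The hypotheses at infinity}\label{sec:hyp}

\begin{proof}[Proof of Theorem \ref{quarter} for $\kappa>1/4$]
Choose $\mu>0$ with $\kappa'=\frac14+\mu^2<\kappa$, and let $L=2e^{\pi/\mu}+1$. The function $w_1=t^{1/2}\sin(\mu\log(t/2))$ solves $w_1''=-\kappa't^{-2}w_1$. It is positive on $(2,L-1)$ and vanishes at the endpoints. For a large constant $A$, follow the graph of $t-1$ until it meets that of $Aw_1$, then follow $Aw_1$ until it falls to $L-t$, and then follow $L-t$. Near each of the two corners this function is the maximum of the two pieces. Replacing the maximum by a regularized maximum gives a smooth $w$ with $-w''/w\leq\kappa't^{-2}$.

Form $g_1$ from this $w$. Its first derivatives are $O(\eta/|z|)$, so $|z|^2$ has second derivative $2+O(\eta)$ along unit speed geodesics. Thus $g_1$ is non-trapping, and arclength along geodesics from the origin is $(1+O(\eta))|z|$. By \eqref{Gamma}, for $1\leq t\leq L$ all second derivatives of the coefficients are $O(\eta)$, except for
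\[\pl_{x_i}\pl_{x_j}(g_1)_{tt}=2\chi\,(w''/w)\,\delta_{ij}+O(\eta).\]
By this and scaling, the sectional curvatures lie between $-C|z|^{-2}$ and $(\kappa'+O(\eta))|z|^{-2}$. For small $\eta$ this gives \eqref{kappa}, and Lemma \ref{fail} shows that \eqref{usob} fails.
\end{proof}

The metric $g_1$ satisfies $|\pl^kg_1|\lesssim\langle z\rangle^{-k}$ for all $k$, and the Euclidean spheres are uniformly convex for it. So it is essential in \eqref{convex} that $r$ be a distance function.

\begin{proof}[Proof of Remark \ref{hyp}]
Let $\Omega$ be the round sphere $S^d$ with a small cap removed. Let $Q_k$ be the highest weight spherical harmonics, concentrating on a great circle in $\Omega$. Take $\psi\in C_c^\infty(1,2)$, $u=\psi(t)Q_k$ and $\alpha=k(k+d-1)$. On $(1,2)\times S^d$ we have $(\Delta-\alpha)u=-\psi''Q_k$, while $\|Q_k\|_{L^{2n/(n-2)}}/\|Q_k\|_{L^{2n/(n+2)}}\to\infty$. Cutting off near the cap causes an exponentially small error. So \eqref{usob} fails on $(1,2)\times\Omega$. Since \eqref{usob} is scale invariant, it fails on any manifold of which $(1,2)\times\Omega$ is a smooth limit of rescaled open subsets.

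We give two such metrics on $\rr^n$. Both are uniformly equivalent to the Euclidean one, and both are non-trapping because $r^2$ is strictly convex. The first is $dr^2+f(r)^2g_{S^d}$, where $f=r$ near $0$, $f\approx r$, $f'>0$, $f'+r|f''|\lesssim1$, and $f(t_j\,\cdot)/t_j\to1$ smoothly on $[1,2]$ for some $t_j\to\infty$. It satisfies \eqref{curv} and $\pl_rh_r>0$.

For the second, modify the round metric of $S^d$ in a ball of radius $\delta$, by a rescaled fixed model, so that it contains a copy of $\Omega$ scaled by $\delta$. These metrics are uniformly equivalent to the round one and have curvature $O(\delta^{-2})$. Let $k_r$ start at the round metric and then run through this family, with $\delta(r)\to0$. If it does so slowly enough, $dr^2+r^2k_r$ satisfies \eqref{convex} with $a=\frac12$, and $|\Rm|\lesssim\delta(r)^{-2}r^{-2}\lesssim\Phi(r)r^{-2}$. Rescaling lengths by $1/(r\delta(r))$ gives $\rr\times\Omega$ in the limit.
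\end{proof}

\end{document}
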